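# Optimal Poincaré constants and sharp heat kernel bounds for Grušin type operators

Claude

*Autonomous unpublished manuscript*

**Abstract.** Robinson and Sikora determined when the scale-invariant $L^2$ Poincaré inequality holds for Grušin type operators with power weights. We determine the order of the best $L^p$ Poincaré constant at every scale, for all $1\le p<\infty$ and for general weights, including the cases where the scale-invariant inequality fails. When the degeneracy set is a hyperplane, we also prove matching upper and lower heat kernel bounds and find the order of the best parabolic Harnack constant. This settles the heat kernel problem in the "exceptional case" of Robinson and Sikora, including its critical endpoint. The coefficients are only assumed measurable.

## 1. Introduction

### 1.1 Setting

Write $z=(x,y)$ and $w=(x',y')$ for points of $\mathbb R^n\times\mathbb R^m$, where $n,m\ge1$. Let $a,b:(0,\infty)\to(0,\infty)$ be continuous and nondecreasing, with

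$$a(\lambda s)\le A\lambda^{\delta}a(s),\qquad b(2s)\le A\,b(s)\qquad(s>0,\ \lambda\ge1)\tag{1}$$

for some $A\ge1$ and $\delta<1$. Increasing $\delta$, we assume $\delta>1/2$. Let $(c_{ij})$ be a real symmetric measurable matrix such that $\Gamma(u)=\sum c_{ij}\partial_iu\,\partial_ju$ satisfies

$$A^{-1}\Gamma(u)\le a(|x|)^2|\nabla_xu|^2+b(|x|)^2|\nabla_yu|^2\le A\,\Gamma(u).$$

Put $\Sigma=\{x=0\}$ and $\Omega=\{x\neq0\}$. If $n=1$, put $\Omega_\pm=\{\pm x>0\}$.

The form $\mathcal E(u)=\int\Gamma(u)$ on $C_c^\infty(\mathbb R^{n+m})$ is closable, since it is locally uniformly elliptic off the null set $\Sigma$. Its closure $(\mathcal E,\mathcal F)$ is a strongly local regular Dirichlet form, given by the same formula, and $\mathcal F\subset W^{1,2}_{\rm loc}(\Omega)$. Let $H$ be the associated operator and $K_t$ the kernel of $P_t=e^{-tH}$. Balls $B(z,r)$ refer to the intrinsic distance

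$$d(z,w)=\sup\{\psi(z)-\psi(w):\ \psi\in\mathcal F_{\rm loc}\text{ continuous},\ \Gamma(\psi)\le1\}.$$

Positive constants $c,C,N$ are *structural*: they depend only on $n,m,A,\delta$, and on $p$ where it occurs. We write $\asymp$ for comparability up to such constants. "Lipschitz" refers to the Euclidean distance.

The class of Robinson and Sikora is

$$a(s)=s^{(\delta_1,\delta_1')},\qquad b(s)=s^{(\delta_2,\delta_2')},\qquad \delta_1,\delta_1'\in[0,1),\quad\delta_2,\delta_2'\ge0,\tag{2}$$

where $s^{(\alpha,\alpha')}$ is $s^\alpha$ for $s\le1$ and $s^{\alpha'}$ for $s\ge1$.

### 1.2 Previous results

For $a\equiv1$, Poincaré inequalities were proved by Franchi, Gutiérrez and Wheeden [FGW]. For the class (2), volume doubling and Gaussian upper bounds are in [RS1].

The main theorem of [RS2] states that the scale-invariant $L^2$ Poincaré inequality holds for (2) exactly when $n\ge2$ or $\delta_1\vee\delta_1'<1/2$. It also gives the inequality on each half-space when $n=1$ and $\delta_1\ge1/2$. In the remaining *exceptional case*

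$$n=1,\qquad \delta_1<\tfrac12\le\delta_1',$$

that paper obtains local Poincaré and Harnack inequalities with non-sharp constants. It shows that Gaussian lower bounds fail, and suggests an analogy with manifolds with ends.

Hauer and Sikora [HS] later studied regularity and separation for related $p$-Laplace operators. He [He1, He2] proved isoperimetric inequalities, variants of the $L^p$ Poincaré inequality and sharp Riesz transform bounds for the homogeneous model $a=s^\alpha$, $b=s^\beta$. Homogeneity excludes the exceptional case.

For manifolds glued along a *compact* set, sharp heat kernel bounds are in [GS, GIS1] and sharp Poincaré constants are in [GIS2]. For non-compact gluing, Grigor'yan and Ishiwata [GI] treat two copies of $\mathbb R^n$ joined along a surface of revolution, and Dautenhahn and Saloff-Coste [DS] treat book-like graphs. The main theorem of [DS] assumes that the pages are uniformly transient relative to the spine. The analogous assumption fails here when $\delta_1'=1/2$.

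### 1.3 Results

Define

$$\rho(s)=\int_0^s\frac{d\tau}{a(\tau)},\qquad X=\rho^{-1},\qquad \Psi_p(r)=X(r)\,\|1/a\|^p_{L^{p'}(0,X(r))}\in(0,\infty],$$

where $1/p+1/p'=1$, and put $\Psi_p(0)=0$. Let $\operatorname{Var}_p(u;E)=\inf_{k\in\mathbb R}\int_E|u-k|^p$. Let $\Lambda_p(B)$ be the least constant such that

$$\operatorname{Var}_p(u;B)\le\Lambda_p(B)\int_B\Gamma(u)^{p/2}\qquad\text{for all Lipschitz }u.$$

**Theorem A.** *Let $1\le p<\infty$, $B=B(z,r)$ and $h=(r-d(z,\Sigma))_+$.*

*(i) If $n\ge2$, then $\Lambda_p(B)\asymp r^p$.*

*(ii) If $n=1$, then*
$$c\big(r^p+(h/r)^N\Psi_p(h)\big)\le\Lambda_p(B)\le C\big(r^p+\Psi_p(h)\big).$$
*In particular $\Lambda_p(B)\asymp\Psi_p(r)$ whenever $d(z,\Sigma)\le r/2$, and*
$$\sup_z\Lambda_p(B(z,r))\asymp\Psi_p(r)\qquad(r>0).$$

*(iii) If $n=1$, then $\operatorname{Var}_p(u;B\cap\Omega_\pm)\le Cr^p\int_{B(z,Cr)\cap\Omega_\pm}\Gamma(u)^{p/2}$.*

Thus for $n=1$ the scale-invariant $L^p$ inequality holds if and only if $\sup_s a(s)s^{-1/p'}\|1/a\|_{L^{p'}(0,s)}<\infty$. We do not claim matching bounds for individual balls with $0<h\ll r$.

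**Theorem B.** *Let $n=1$ and suppose $I(s)=\int_0^sa^{-2}$ is finite. Put*

$$\Theta_t(z,w)=\begin{cases}1,&xx'\ge0,\\[1mm] 1-\dfrac{I\big(\min\{|x|,|x'|,X(\sqrt t)\}\big)}{I\big(X(2\sqrt t)\big)},&xx'<0.\end{cases}$$

*Then $K$ is jointly continuous, and for all $t>0$ and all $z,w$,*

$$\frac{c\,\Theta_t(z,w)}{|B(z,\sqrt t)|}\,e^{-Cd(z,w)^2/t}\le K_t(z,w)\le\frac{C\,\Theta_t(z,w)}{|B(z,\sqrt t)|}\,e^{-c\,d(z,w)^2/t}.$$

*If $I\equiv\infty$, the bounds hold for $z,w\in\Omega$, with $\Theta_t=0$ when $xx'<0$.*

**Theorem C.** *Let $n=1$ and $I<\infty$. There is a structural $L$ with the following property. For $\xi\in\Sigma$ and $r>0$, let $\mathcal H$ be the least constant such that*

$$\operatorname*{ess\,sup}_{(r^2,2r^2)\times B(\xi,r)}u\le\mathcal H\operatorname*{ess\,inf}_{(3r^2,4r^2)\times B(\xi,r)}u$$

*for all weak solutions $u\ge0$ of $(\partial_t+H)u=0$ in $(0,4r^2)\times B(\xi,Lr)$. Then $\mathcal H\asymp\Psi_2(r)/r^2$.*

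**Explicit form for the class (2).** The following formulas come from evaluating the integrals. The function $\Psi_p$ is finite exactly when $\delta_1<1-1/p$ or $\delta_1=0$. In that case $\Psi_p(r)\asymp r^p$ for $r\le1$, and for $r\ge1$,

$$\Psi_p(r)\asymp\begin{cases}r^p,&\delta_1'<1-1/p,\\ r^p\log^{p-1}(2+r),&\delta_1'=1-1/p,\\ r^{1/(1-\delta_1')},&\delta_1'>1-1/p.\end{cases}$$

In the exceptional case $\Theta_t\asymp1$ for $t\le1$. For $t\ge1$ and $xx'<0$, put $x_*=\min\{|x|,|x'|,t^{1/(2-2\delta_1')}\}$. Then

$$\Theta_t(z,w)\asymp\begin{cases}(1+x_*)^{1-2\delta_1'},&\delta_1'>1/2,\\[1mm] \dfrac{\log\big(2+t/(1+x_*)\big)}{\log(2+t)},&\delta_1'=1/2.\end{cases}$$

Here the constants also depend on the exponents in (2).

Theorem A contains the main theorem of [RS2]. Parts (i) and (iii) extend it to all $p$ and to general weights. The principal new results are the sharp constants in (ii) and Theorems B and C. To my knowledge these are new in the exceptional case even for $p=2$ and the model operator. The operator $H$ need not be symmetric under $x\mapsto-x$ or invariant under translations in $y$, so the proofs use neither reflection nor Fourier analysis.

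## 2. Geometry

Put $Y(r)=r\,b(X(r))$, $\rho(z)=\rho(|x|)$ and $\hat z=(0,y)$. By (1),

$$s/a(s)\le\rho(s)\le Cs/a(s).$$

Also $\rho$ is concave, and $\rho(\lambda s)\ge c\lambda^{1-\delta}\rho(s)$ for $\lambda\ge1$. Hence, for $\lambda\geq 1$,

$$X(r)\le r\,a(X(r))\le CX(r),\qquad \lambda\le\frac{X(\lambda r)}{X(r)}\le C\lambda^N,\qquad\lambda\le\frac{Y(\lambda r)}{Y(r)}\le C\lambda^N.\tag{3}$$

Since $1/a$ is nonincreasing, it follows that $cr^p\le\Psi_p(r)\le\Psi_p(2r)\le C\Psi_p(r)$.

With $s=\max\{|x|,X(r)\}$, define

$$Q(z,r)=\{w:\ |x'-x|<ra(s),\ |y'-y|<rb(s)\}.$$

We have $ra(s)\le Cs\,r/\max\{\rho(z),r\}$. So $|x'|\le Cs$ on $Q(z,r)$. Moreover, there is a structural $N_0$ such that $|x|/2\le|x'|\le2|x|$ on $Q(z,r)$ whenever $\rho(z)\ge N_0r$. We then call the box *remote*.

**Lemma 1.** $B(z,cr)\subset Q(z,r)\subset B(z,Cr)$.

*Proof.* The Lipschitz function

$$\chi_{z,r}(w)=\Big(1-\max\Big\{\frac{|x'-x|}{ra(s)},\frac{|y'-y|}{rb(s)}\Big\}\Big)_+$$

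satisfies $\Gamma(\chi_{z,r})\le Cr^{-2}$. This gives the first inclusion.

A function $\psi$ admissible in the definition of $d$ is continuous, and is locally Lipschitz in $\Omega$ with $|\nabla_x\psi|\le C/a$ and $|\nabla_y\psi|\le C/b$. Let $w\in Q(z,r)$. Choose $x''$ with $|x''|=s$, taking $x''=x$ if $|x|=s$. Follow the segments

$$(x,y)\to(x'',y)\to(x'',y')\to(x',y').$$

Along the middle segment $\psi$ changes by at most $Cr$. The same is clear for the other two if the box is remote. Otherwise they have length at most $CX(r)$, and the integral of $1/a(|\cdot|)$ along a segment of length $\ell$ is at most $2\rho(\ell)$. So again the change is at most $Cr$. ∎

Consequently $|B(z,r)|\asymp r^{n+m}a(s)^nb(s)^m$, Lebesgue measure is doubling, and

$$d(z,\Sigma)\asymp d(z,\hat z)\asymp\rho(z).$$

The distance $d$ induces the Euclidean topology and its closed balls are compact. It is therefore geodesic [St3]. Smoothing $\chi_{z,r}$ shows that the distance defined with $C^1$ functions in [RS2] is comparable to $d$.

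## 3. Proof of Theorem A

**Lemma 2.** *Theorem A(iii) holds. Moreover, there is a structural $\sigma\ge1$ such that for every ball $B$ of radius $r$,*

$$\operatorname{Var}_p(u;B)\le C\kappa\int_{\sigma B}\Gamma(u)^{p/2},$$

*where $\kappa=r^p$ if $n\ge2$ or $\sigma B\cap\Sigma=\emptyset$, and $\kappa=\Psi_p(r)$ otherwise.*

*Proof.* We have $B=B(z,r)\subset Q(z,Cr)$. If this box is remote, then $a$ and $b$ are comparable to constants on it, and the rescaled classical Poincaré inequality applies.

Otherwise $B\subset D\times E\subset\sigma B$, where

$$D=\{|x'|<S\},\qquad S=X(C'r),\qquad E=\{|y'-y|<Y(C'r)\}.$$

In particular $\sigma B$ meets $\Sigma$. For (iii), replace $D$ by $(0,S)$ or $(-S,0)$ and take $\kappa=r^p$. Let $D_0=D\cap\{|x'|>S/2\}$. We claim that for Lipschitz $v$ on $D$, with mean $v_{D_0}$ over $D_0$,

$$\int_D|v-v_{D_0}|^p\le C\kappa\int_Da^p|\nabla v|^p.\tag{4}$$

If $D=(-S,S)$, this follows from $\operatorname{osc}_Dv\le\|1/a\|_{L^{p'}(D)}\|av'\|_{L^p(D)}$.

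In the other cases $D_0$ is connected, and the classical inequality gives

$$\|v-v_{D_0}\|_{L^p(D_0)}\le C\||x'|\nabla v\|_{L^p(D_0)}.$$

Integration by parts along rays gives Hardy's inequality $\|f\|_{L^p(D)}\le(p/n)\||x'|\nabla f\|_{L^p(D)}$ for $f$ vanishing at $|x'|=S$. Apply it to $f=\min\{1,2-2|x'|/S\}(v-v_{D_0})$. Together these yield

$$\|v-v_{D_0}\|_{L^p(D)}\le C\||x'|\nabla v\|_{L^p(D)}.$$

Since $|x'|/a(|x'|)\le\rho(|x'|)\le C'r$ on $D$, (4) follows.

Apply (4) to $u(\cdot,y')$, and let $\bar u(y')$ be its mean over $D_0$. The classical inequality on $E$ and Jensen's inequality give

$$|D|\operatorname{Var}_p(\bar u;E)\le CY(r)^p\int_{D_0\times E}|\nabla_yu|^p\le Cr^p\int_{D_0\times E}\Gamma(u)^{p/2}.$$

Adding the two estimates proves the lemma. ∎

**Upper bounds in Theorem A.** We use the chain argument of Boman, Jerison and Bojarski (see [J, FGW]).

Put $g(w)=r-d(z,w)$. Choose a maximal disjoint family of balls $B_j=B(w_j,g(w_j)/(100\sigma))$ with $w_j\in B$ and $w_0=z$. Since $|g(w)-g(w')|\le d(w,w')$, the triangle inequality and doubling show that:

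- the balls $3B_j$ cover $B$;
- the balls $10\sigma B_j$ lie in $B$ and have bounded overlap;
- $3B_k\subset10B_j$ whenever $3B_k$ meets $3B_j$.

If $10\sigma B_j$ contains a point $\xi\in\Sigma$, then $\frac9{10}g(w_j)\le g(\xi)\le h$, so $10B_j$ has radius at most $h$. Thus Lemma 2 applies to all the balls $10B_j$ with one constant $\kappa_0$, equal to $r^p$ if $n\ge2$ and to $r^p+\Psi_p(h)$ if $n=1$.

Let $u_j$ be the mean of $u$ over $3B_j$, and let $o_j^p=|B_j|^{-1}\operatorname{Var}_p(u;10B_j)$. Then $|u_j-u_k|\le Co_j$ when $3B_j$ meets $3B_k$.

Every point $v$ of a geodesic from $w_i$ to $z$ satisfies $g(v)=g(w_i)+d(v,w_i)$. Hence $B_i\subset CB_j$ whenever $3B_j$ meets this geodesic. Among these balls there is a chain without repetitions from $3B_i$ to $3B_0$. Therefore

$$\sum_i|u_i-u_0|1_{B_i}\le C\sum_jo_j1_{CB_j}.$$

We also have $\|\sum o_j1_{CB_j}\|_p\le C\|\sum o_j1_{B_j}\|_p$. This follows from doubling if $p=1$, and from duality and the maximal theorem if $p>1$. Consequently

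$$\int_B|u-u_0|^p\le C\sum_jo_j^p|B_j|\le C\kappa_0\int_B\Gamma(u)^{p/2}.$$

**Lower bounds in Theorem A.** For small $c$, the function $\chi_{z,cr}$ is at least $1/2$ on a fixed fraction of $B$ and vanishes on another fixed fraction. So $\Lambda_p(B)\ge cr^p$.

Now let $n=1$ and $h>0$, and let $\xi\in\Sigma$ be nearest to $z$. Then $Q(\xi,2ch)\subset B\subset Q(\xi,Cr)$. Let $u=u(x')$ be Lipschitz, equal to $0$ for $x'\le0$ and to $1$ for $x'\ge S=X(ch)$. Then

$$\operatorname{Var}_p(u;B)\ge cX(h)Y(h)^m,\qquad\int_B\Gamma(u)^{p/2}\le CY(r)^m\int_0^Sa^p|u'|^p.$$

By duality, the infimum of the last integral is $\|1/a\|_{L^{p'}(0,S)}^{-p}$. Hence $\Lambda_p(B)\ge c\,(Y(h)/Y(r))^m\Psi_p(h)$, and (3) completes the proof. ∎

The same test functions work if the energy is integrated over a fixed dilate of $B$.

## 4. Preliminaries on the heat kernel

From now on $n=1$. Put $V(r)=X(r)Y(r)^m$. Then $|B(z,r)|\ge cV(r)$ for all $z$, and the two sides are comparable when $\rho(z)\le Cr$.

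### 4.1 Standard estimates

Let $B$ be a ball of radius $r$, let $u\in\mathcal F\cap C_c(B)$, and let $0<s\le r$. Cover $B\cap\Omega_\pm$ by balls of radius $s$ centred at a maximal $s$-separated subset. Theorem A(iii) with $p=2$ extends to $\mathcal F$ by closure. Summing it over these balls gives

$$\|u\|_2^2\le Cs^2\big(\mathcal E(u)+r^{-2}\|u\|_2^2\big)+C(r/s)^N|B|^{-1}\|u\|_1^2,$$

where we may take $N>2$. The inequality is trivial for $s>r$. Optimising in $s$ gives a Nash inequality, which by [BCLS] implies

$$\|u\|_{2N/(N-2)}^2\le Cr^2|B|^{-2/N}\big(\mathcal E(u)+r^{-2}\|u\|_2^2\big).$$

We use Sturm's results for strongly local regular Dirichlet forms whose intrinsic distance is complete and induces the topology. Doubling implies $P_t1=1$ [St1]. Doubling and the last inequality imply the Gaussian upper bound and the mean value inequality for weak solutions $u\ge0$ ([St2, §2]; see also [SC, §5.2]):

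$$K_t(z,w)\le C|B(z,\sqrt t)|^{-1}e^{-c\,d(z,w)^2/t},\tag{5}$$

$$\operatorname*{ess\,sup}_{(r^2,2r^2)\times B(z,r)}u\le\frac C{r^2|B(z,r)|}\int_{r^2/2}^{5r^2/2}\!\!\int_{B(z,2r)}u.\tag{6}$$

By Nash–Moser theory, $K$ is continuous on $(0,\infty)\times\Omega\times\Omega$. Until §6.4 we evaluate it only there.

For $\gamma>0$ let $g_{\gamma,w}=e^{-\gamma d(w,\cdot)}$. By (5) and doubling there is $C_0\ge1$ such that

$$K_t(w,\cdot)\le\frac{C_0e^{C_0\gamma^2t}}{|B(w,\sqrt t)|}\,g_{\gamma,w},\qquad P_tg_{\gamma,w}\le C_0e^{C_0\gamma^2t}g_{\gamma,w}.\tag{7}$$

**Lemma 3.** *Let $u\ge0$ be a continuous weak solution on $(0,\infty)\times\Omega$, and let $L\ge1$. If $z,w$ lie in the same half-space and $\rho(z),\rho(w)\ge\sqrt t/L$, then*

$$u(t,z)\le C_Le^{Cd(z,w)^2/t}u(2t,w),\qquad K_t(z,w)\ge\frac{c_L}{|B(z,\sqrt t)|}e^{-Cd(z,w)^2/t}.$$

*Proof.* Rescaling a remote box makes the equation uniformly parabolic. So by Moser's Harnack inequality [M], there is a structural $N_1$ such that

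$$u(t',v)\le Cu(t'+s^2,v')\qquad\text{if }t'\ge s^2,\ \rho(v)\ge N_1s,\ d(v,v')\le s.$$

Suppose $z,w\in\Omega_+$, and let $\pi(x,y)=(\max\{|x|,X(\sqrt t/L)\},y)$. This map fixes $z$ and $w$. By monotonicity of $a$ and $b$, it maps each box $Q(v,s)$ into $Q(\pi v,s)$. So it increases distances by at most a structural factor.

Take $k=\lceil C(L^2+d(z,w)^2/t)\rceil$. Cut a geodesic from $z$ to $w$ into $k$ equal pieces and apply $\pi$ to the division points. Using the displayed inequality $k$ times with $s^2=t/k$ proves the first claim.

By (5) and $P_t1=1$, at least half the mass of $K_{t/4}(z,\cdot)$ lies in $B(z,C\sqrt t)$. Cauchy–Schwarz then gives $K_{t/2}(z,z)\ge c/|B(z,\sqrt t)|$. The second claim now follows from the first. ∎

### 4.2 Rescaled coordinates

Given $\xi=(0,y_0)$ and $r>0$, write

$$\tilde w=(\tilde x',\tilde y')=\big(x'/X(r),\ (y'-y_0)/Y(r)\big),\qquad dw=V(r)\,d\tilde w.$$

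By Lemma 1 and (3), there is a structural $\nu>0$ such that

$$c|\tilde w|^\nu-1\le d(\xi,w)/r\le C(1+|\tilde w|).$$

In particular, if $\rho(z)\le2r$ and $\xi=\hat z$, then

$$K_{r^2}(z,w)\,dw\le Ce^{-c|\tilde w|^\nu}d\tilde w.\tag{8}$$

Define

$$W^L_\pm(\xi,r)=\{w\in\Omega_\pm\cap B(\xi,Lr):\rho(w)\ge r/L\},\qquad W^L=W^L_+\cup W^L_-.$$

For large $L$, the set $W^L$ contains $\{|\tilde x'|\ge1/L,\ |\tilde w|\le cL\}$, and $cV(r)\le|W_\pm^L|\le C_LV(r)$. Thus the integral over the complement of $W^L$ of a fixed integrable function of $\tilde w$ tends to zero as $L\to\infty$, uniformly in $\xi$ and $r$. We refer to this as *tightness*.

### 4.3 The crossing factor

Assume $I<\infty$. Put $J(r)=I(X(r))$ and

$$\varepsilon(r)=\frac{r^2}{\Psi_2(r)}=\frac{r^2}{X(r)J(r)}\le C,\qquad\theta_r(z)=1-\frac{J(\rho(z)\wedge r)}{J(2r)}.$$

For $xx'<0$ we have $\Theta_{r^2}(z,w)=\max\{\theta_r(z),\theta_r(w)\}$. Let $\beta=2\delta-1\in(0,1)$, and fix $q>1$ with $q\beta<1$.

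**Lemma 4.** *We have*

$$\theta_r(z)\asymp\min\Big\{1,\int_{\rho(z)\wedge r}^{2r}\varepsilon(s)\frac{ds}s\Big\},\tag{9}$$

$$c\,\varepsilon(r)\le\theta_r(z)\le C\varepsilon(r)\big(1+|x/X(r)|^{-\beta}\big).\tag{10}$$

*For $\lambda\ge1$, the ratios $\varepsilon(\lambda r)/\varepsilon(r)$ and $\theta_{\lambda r}/\theta_r$ lie between $c\lambda^{-N}$ and $C\lambda^N$.*

*Proof.* Since $X'=a(X)$, we have $(\log J)'(s)=1/(a(X(s))J(s))\asymp\varepsilon(s)/s$. Together with $1-e^{-v}\asymp\min\{1,v\}$, this proves (9).

Doubling of $\Psi_2$ gives $\varepsilon(s)\asymp\varepsilon(r)$ for $r\le s\le2r$. By (9) the same holds for $\theta$. This proves the last assertion and the lower bound in (10).

For $s\le X(2r)$, (1) and (3) give $a(s)^{-2}\le Cr^2X(r)^{-2}(X(r)/s)^{2\delta}$. Integrate from $|x|\wedge X(r)$ to $X(2r)$ and divide by $J(2r)$ to obtain the upper bound in (10). ∎

## 5. The upper bound

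Let $M_t$ be the operator with kernel $M_t(z,w)=K_t(z,w)1_{\{xx'<0\}}$. We first estimate crossing at a single scale. The proof combines a capacity estimate, in the spirit of [GS], with Davies's exponential weights.

**Lemma 5.** *For $g=g_{\gamma,w}$, $r>0$ and $z\in\Omega$,*

$$P_{r^2}M_{r^2}g(z)\le Ce^{C\gamma^2r^2}\varepsilon(r)\,e^{-c\rho(z)/r}g(z).$$

*Proof.* Write $\varepsilon=\varepsilon(r)$ and $V=V(r)$. Set

$$\gamma'=\gamma+2/r,\qquad f=g_{\gamma',z},\qquad\lambda=2C_0\gamma'^2\ge r^{-2},\qquad\mathcal E_\lambda=\mathcal E+\lambda\langle\cdot,\cdot\rangle.$$

*Step 1: potentials.* The Lipschitz function $\zeta(s)=\min\{1,2(1-I(|s|)/J(r))_+\}$ equals $1$ on some interval $(-s_0,s_0)$ and vanishes for $|s|\ge X(r)$. Direct computation and (10) give

$$r^2\int a^2\zeta'^2+\int\zeta^2\le C\varepsilon X(r).\tag{11}$$

Tile $\mathbb R^m$ by cubes $E_i$ of side $Y(r)$ and centre $y_i$. Put $\xi_i=(0,y_i)$ and $U_i=(-s_0,s_0)\times E_i$. The points $\xi_i$ are $cr$-separated, and $U_i\subset B(\xi_i,Cr)$.

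Let $\varphi_i\ge0$ minimise $\mathcal E_\lambda$ on the closed convex set $\{v\in\mathcal F:v\ge1\text{ a.e. on }U_i\}$. As a competitor take $\zeta$ times a cutoff in $y$ at scale $Y(r)$. This and the variational inequality give

$$\mathcal E_\lambda(\varphi_i)\le C\lambda\varepsilon V,\qquad\mathcal E_\lambda(\varphi_i,v)\ge0\quad\text{if }v\in\mathcal F,\ v\ge0\text{ on }U_i.\tag{12}$$

By (7), $G=(\lambda+H)^{-1}f\le2C_0f/\lambda$. So $G\le k_i:=C\lambda^{-1}e^{C\gamma r}f(\xi_i)$ on $U_i$. Taking $v=k_i\varphi_i-G$ in (12), we get

$$\langle\varphi_i,f\rangle=\mathcal E_\lambda(\varphi_i,G)\le k_i\mathcal E_\lambda(\varphi_i)\le Ce^{C\gamma r}\varepsilon Vf(\xi_i).\tag{13}$$

*Step 2: comparison.* The series $\varphi=C_0\sum_i(\sup_{U_i}g)\varphi_i$ converges in $\mathcal F$. By (7), the function $u_t=e^{-\lambda t}P_t(g1_{\Omega_-})$ satisfies $u_t\le C_0g\le\varphi$ on the strip $(-s_0,s_0)\times\mathbb R^m$. Hence $v_t=(u_t-\varphi)_+1_{\Omega_+}$ belongs to $\mathcal F$. By (12),

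$$\tfrac12\tfrac d{dt}\|v_t\|_2^2=-\mathcal E_\lambda(u_t,v_t)\le-\mathcal E_\lambda(u_t-\varphi,v_t)=-\mathcal E_\lambda(v_t)\le0.$$

Since $v_0=0$, we get $v_t=0$. Repeating this with the half-spaces exchanged gives $M_{r^2}g\le e^{\lambda r^2}\varphi$.

*Step 3: summation.* By (7) and (13),

$$P_{r^2}M_{r^2}g(z)\le Ce^{C\gamma^2r^2}\varepsilon\sum_ig(\xi_i)f(\xi_i)\le Ce^{C\gamma^2r^2}\varepsilon\,g(z)\sum_ie^{-2d(z,\xi_i)/r}.$$

By doubling, the last sum is at most $Ce^{-d(z,\Sigma)/r}$. ∎

If $I\equiv\infty$, then $\zeta$ can be chosen with the same support properties so that the left side of (11) is arbitrarily small. The same proof then gives $M_t=0$.

We now sum over scales. If $z$ and $w$ are on opposite sides, any third point of $\Omega$ is opposite to one of them. So $M_{s+t}\le P_sM_t+M_sP_t$ as kernels. With $t=r^2$ and $t_j=r_j^2=2^{-j}t$, iteration gives

$$M_t\le\sum_{j=1}^kP_{t_j}M_{t_j}P_{t-2t_j}+M_{t_k}P_{t-t_k}.$$

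Apply this to $g$ and use (7). The remainder tends to $0$ in $L^2$, because strong continuity of $P$ gives $M_sg\to0$ as $s\to0$. Lemma 5 now yields

$$M_{r^2}g(z)\le Ce^{C\gamma^2r^2}g(z)\sum_{j\ge1}\varepsilon(r_j)e^{-c\rho(z)/r_j}.$$

This holds almost everywhere, and hence everywhere on $\Omega$ by Fatou's lemma.

Put $r_*=\rho(z)\wedge r$. For $r_j<r_*$ we have $\varepsilon(r_j)\le C(r_*/r_j)^N\varepsilon(r_*)$. So the sum is at most

$$Ce^{-c\rho(z)/(2r)}\int_{r_*}^{2r}\varepsilon(s)\frac{ds}s.$$

The integral is bounded when $\rho(z)\ge r$. When $\rho(z)<r$ we may also use $M_t\le P_t$ and (7). In both cases (9) gives

$$M_{r^2}g(z)\le Ce^{C\gamma^2r^2}\theta_r(z)e^{-c\rho(z)/r}g(z).\tag{14}$$

Let $\gamma\downarrow0$ and use (10). With $\omega(s)=|s|^{-\beta}e^{-c|s|^\nu}$, we obtain

$$M_{r^2}1(z)\le C\theta_r(z),\qquad M_{r^2}1(z)\le C\varepsilon(r)\,\omega(x/X(r)).\tag{15}$$

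Finally, (7) and (14) give

$$\begin{aligned}M_{2t}(z,w)&\le M_t[K_t(w,\cdot)](z)+M_t[K_t(z,\cdot)](w)\\&\le Ce^{C\gamma^2t-\gamma d(z,w)}\Big(\frac{\theta_r(z)}{|B(w,r)|}+\frac{\theta_r(w)}{|B(z,r)|}\Big).\end{aligned}$$

Choose $\gamma=d(z,w)/(2Ct)$ and use doubling and Lemma 4. This proves the upper bound of Theorem B for $xx'<0$. For $xx'>0$ it is (5).

## 6. The lower bound

### 6.1 Crossing at one scale

**Lemma 6.** *For $L\ge1$, $z\in W_+^L(\xi,r)$ and $w\in W^L_-(\xi,r)$, we have $K_{r^2}(z,w)\ge c_L\,\varepsilon(r)/V(r)$.*

The difficulty is that $\Sigma$ is not compact, so we must localise, and the localisation error must be smaller than $\varepsilon(r)$. We use a concave entropy adapted to $\varepsilon(r)$. Its derivative is a bounded test function of the kind used by Boccardo and Gallouët [BG].

*Proof.* Write $\varepsilon=\varepsilon(r)$ and $\xi=(0,y_0)$. Let $u_t=P_t1_{\Omega_+}$ for $r^2/2\le t\le r^2$. Since $P_t1=1$, (15) gives

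$$|u_t-1_{\Omega_+}|=M_t1\le C\varepsilon\,\omega(x/X(r)).\tag{16}$$

So there is a structural $N_2$ such that, with $S=X(N_2r)$, we have $u_t(S,y)-u_t(-S,y)\ge1/2$ for all $y$.

Let $\ell\ge2N_2$. Until $\ell$ is fixed, all constants are independent of it. Put $\eta=\min\{1,2\chi_{\xi,\ell r}\}$. Then $\Gamma(\eta)\le C(\ell r)^{-2}$, and $\eta=1$ on $[-S,S]\times E$, where $E=\{|y-y_0|<Y(\ell r)/2\}$.

Define $F\in C^2[0,1]$ by $F(0)=F(1)=0$ and

$$-F''(s)=1+\frac1{\varepsilon\,\Phi(\min\{s,1-s\}/\varepsilon)},\qquad\Phi(v)=\frac{X(r)}{X(\ell r)}+v^{1/2}+v^q.$$

Then $\int_0^1|F''|\le1+2\int_0^\infty(v^{1/2}+v^q)^{-1}dv\le C$. Hence $|F'|\le C$ and $0\le F(s)\le C\min\{s,1-s\}$.

Let $v_t=P_tf$, where $f\in L^2$ and $0\le f\le1$. Testing the heat equation with $\eta^2F'(v_t)$ gives

$$\begin{aligned}\frac d{dt}\int\eta^2F(v_t)&=\int\eta^2|F''(v_t)|\Gamma(v_t)-2\int\eta F'(v_t)\Gamma(v_t,\eta)\\&\ge\frac12\int\eta^2\Gamma(v_t)-C\int\frac{\Gamma(\eta)}{|F''(v_t)|}.\end{aligned}$$

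Because $I<\infty$, convergence in $\mathcal F$ implies convergence of the $x$-derivatives in $L^1_{\rm loc}(\mathbb R^{1+m})$. So $v_t$ is absolutely continuous across $\Sigma$ on almost every line parallel to the $x$-axis. By Cauchy–Schwarz,

$$\int\eta^2\Gamma(v_t)\ge\frac c{I(S)}\int_E|v_t(S,y)-v_t(-S,y)|^2dy.$$

Insert this bound, integrate over $[r^2/2,r^2]$, and let $f\uparrow1_{\Omega_+}$. Using dominated convergence, $F\ge0$ and $r^2/I(S)\asymp\varepsilon X(r)$, we get

$$\int\eta^2F(u_{r^2})\ge c\,\varepsilon X(r)Y(\ell r)^m-\frac C{\ell^2}\sup_t\int_{Q(\xi,\ell r)}\frac1{|F''(u_t)|}.$$

By (16), the last integral is at most

$$C\varepsilon\,Y(\ell r)^m\Big(X(r)+X(r)\int_{\mathbb R}(\omega^{1/2}+\omega^q)\Big)\le C\varepsilon X(r)Y(\ell r)^m.$$

Fix a structural $\ell$ so large that the error term is at most half the main term. Since $F(u_{r^2})\le CM_{r^2}1$, we obtain

$$\int_{Q(\xi,\ell r)}\int M_{r^2}(z,w)\,dw\,dz\ge c\,\varepsilon V(r).\tag{17}$$

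Here $\tilde z$ ranges over a fixed bounded set. The upper bound of Theorem B and (10) give

$$\varepsilon^{-1}V(r)M_{r^2}(z,w)\le C(1+|\tilde x|^{-\beta})(1+|\tilde x'|^{-\beta})e^{-c|\tilde w|^\nu}.$$

By tightness, there is a structural $L_0$ such that (17), with $c/2$ in place of $c$, remains true when both variables are restricted to $W^{L_0}$. Since $K$ is symmetric, there are therefore points $z_0\in W_+^{L_0}(\xi,r)$ and $w_0\in W_-^{L_0}(\xi,r)$ with $K_{r^2}(z_0,w_0)\ge c\,\varepsilon/V(r)$.

Apply this conclusion with $r/2$ in place of $r$, and then use Lemma 3 once in each variable. ∎

### 6.2 Accumulation over scales

Put $\theta_r^\pm(z)=1$ if $z\in\Omega_\pm$, and $\theta^\pm_r(z)=\theta_r(z)$ otherwise.

**Lemma 7.** *There is a structural $L_1$ such that for $0<\rho(z)\le r$ and both signs,*

$$\int_{W_\pm^{L_1}(\hat z,r)}K_{r^2}(z,w)\,dw\ge c\,\theta_r^\pm(z).$$

*Proof.* We treat the sign $+$. Put $\mu(t)=P_t1_{\Omega_+}(z)$. We claim that for $t=s^2$ with $s\ge\rho(z)/2$,

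$$\mu(2t)\ge\min\{c,\ \mu(t)+c\,\varepsilon(s)\}.\tag{18}$$

The semigroup law and $P_t1=1$ give

$$\mu(2t)-\mu(t)=\int_{\Omega_-}K_t(z,\cdot)\,M_t1-\int_{\Omega_+}K_t(z,\cdot)\,M_t1.$$

By Hölder's inequality, (8) and (15), the second integral is at most $C\varepsilon(s)\mu(t)^{1-1/q}$.

By (8) and tightness, there is a structural $L$ such that $K_t(z,\cdot)$ has mass at least $3/4$ on $W^L(\hat z,s)$. If $\mu(t)\le1/4$, it has mass at least $1/2$ on $W^L_-$. On that set $M_t1\ge c\,\varepsilon(s)$ by Lemma 6. Thus

$$\mu(2t)-\mu(t)\ge\varepsilon(s)\big(c-C\mu(t)^{1-1/q}\big).$$

This proves (18) when $\mu(t)\le\mu_0$, for a small structural $\mu_0$.

If $\mu(t)>\mu_0$, tightness gives a structural $L'$ such that $K_t(z,\cdot)$ has mass at least $\mu_0/2$ on $W_+^{L'}$. On that set $P_t1_{\Omega_+}\ge c$ by Lemma 3. So $\mu(2t)\ge c$, and (18) follows.

Iterate (18) over the scales $r_j=2^{-j/2}r$ with $j\ge1$ and $r_j\ge\rho(z)/2$. By (9),

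$$\mu(r^2)\ge c\min\Big\{1,\sum_j\varepsilon(r_j)\Big\}\ge c\,\theta_r(z).$$

If $z\in\Omega_+$, then also $\mu(r^2)\ge1-C\theta_r(z)$ by (15), and the two bounds together give $\mu(r^2)\ge c$. In all cases, therefore, $\mu(r^2)\ge c\,\theta_r^+(z)$.

Finally, (10) gives $\theta_r(w)\le C\theta_r(z)(1+|\tilde x'|^{-\beta})$. So the upper bound of Theorem B yields, for $w\in\Omega_+$,

$$K_{r^2}(z,w)\,dw\le C\theta_r^+(z)(1+|\tilde x'|^{-\beta})e^{-c|\tilde w|^\nu}d\tilde w.$$

Tightness completes the proof. ∎

If $I\equiv\infty$, Lemma 7 holds with $\theta_r=0$, by $M_t=0$, (8) and tightness. The next subsection then applies unchanged.

### 6.3 Pointwise lower bounds

We may assume $L_1\ge2$. We first show that for $z\in\Omega$ and $v\in\Omega_\pm$ with $\rho(v)\ge r/L_1$,

$$K_{4r^2}(z,v)\ge\frac{c\,\theta^\pm_r(z)}{|B(z,r)|}e^{-Cd(z,v)^2/r^2}.\tag{19}$$

There are three cases.

1. Suppose $\rho(z)\le r$. Lemma 7 gives $v_0\in W_\pm^{L_1}(\hat z,r)$ with $K_{r^2}(z,v_0)\ge c\,\theta_r^\pm(z)/V(r)$. Lemma 3 then gives the bound (19) at time $2r^2$, and a second application gives it at time $4r^2$.

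2. Suppose $\rho(z)>r$ and $z\in\Omega_\pm$. Then (19) is contained in Lemma 3.

3. Suppose $\rho(z)>r$ and $z\in\Omega_\mp$. Put $z'=(\operatorname{sgn}(x)X(r),y)$. Then $\theta_r(z')=\theta_r(z)$ and $d(z,z')\le C\rho(z)\le Cd(z,v)$. Use Case 1 for $K_{2r^2}(z',v)$, then Lemma 3 in the first variable, and finally $|B(z',r)|\le C|B(z,r)|$.

Now let $w\in\Omega_\pm$ be arbitrary. The kernel $K_{r^2}(w,\cdot)$ has mass at least $c$ on

$$\{v\in\Omega_\pm:\ \rho(v)\ge r/L_1,\ d(v,w)\le Cr\}.$$

This follows from Lemma 7 if $\rho(w)\le r$, and from Lemma 3 otherwise. Integrating (19) against $K_{r^2}(w,\cdot)$ over this set gives

$$K_{5r^2}(z,w)\ge\frac{c\,\theta_r^\pm(z)}{|B(z,r)|}e^{-Cd(z,w)^2/r^2}.$$

Exchange $z$ and $w$, take the larger of the two bounds, and use doubling and Lemma 4. This proves the lower bound of Theorem B on $\Omega\times\Omega$.

### 6.4 Continuity across $\Sigma$

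Assume $I<\infty$. The map $U(t,z)=K_t(z,\cdot)\in L^2$ is continuous on $(0,\infty)\times\Omega$, because $\langle U(t,z),U(s,w)\rangle=K_{t+s}(z,w)$. It satisfies $\|U(t,z)\|_2^2\le C/V(\sqrt t)$.

Fix $t_0>0$ and $\xi\in\Sigma$. For small $R$, let $D(R)$ be the diameter of the set of values $U(t,z)$ with $|t-t_0|<R^2$ and $z\in B(\xi,R)\cap\Omega$. Let $r<R$ and $t_1=t_0-r^2$. Then

$$U(t,z)=\int K_{t-t_1}(z,v)\,U(t_1,v)\,dv.$$

Note that $\theta_r(z)\to1$ as $z\to\xi$. So for all $(t,z)$ close enough to $(t_0,\xi)$, the probability densities $K_{t-t_1}(z,\cdot)$ have the common minorant $c\,1_{B(\xi,r)}/|B(\xi,r)|$. By (5), they have mass at most $Ce^{-cR^2/r^2}$ outside $B(\xi,R)$. Hence

$$D(0+)\le(1-c)D(R)+C_{t_0}e^{-cR^2/r^2}.$$

Letting $r\to0$ and then $R\to0$ gives $D(0+)=0$. Thus $U$ extends continuously to $\Sigma$, and so does $K_{2t}(z,w)=\langle U(t,z),U(t,w)\rangle$. Since $\Theta_t$ is continuous, the bounds extend as well. Theorem B is proved. ∎

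## 7. Proof of Theorem C

**Lower bound.** Let $\xi=(0,y_0)$ and $z_\pm=(\pm X(cr),y_0)\in B(\xi,r)$, and take $u(t,\cdot)=K_t(z_+,\cdot)$. For $t\asymp r^2$, Theorem B and (10) give

$$u(t,z_+)\ge c/V(r),\qquad u(t,z_-)\le C\varepsilon(r)/V(r).$$

Since $u$ is continuous, $\mathcal H\ge c/\varepsilon(r)$.

**Upper bound.** Write $B_\lambda=B(\xi,\lambda r)$ and let $L\ge8$. Let $u$ be as in the theorem, and fix $t_0\in(r^2/2,5r^2/2)$. Put

$$f=u(t_0,\cdot)1_{B_2},\qquad T(z)=\frac1{V(r)}\int\Theta_{r^2}(z,w)f(w)\,dw.$$

For $0<s\le4r^2$, Theorem B, Lemma 4 and doubling give the following bounds, with constants independent of $L$:

$$\begin{aligned}cL^{-N}T\le P_{s+L^2r^2}f&\le CL^NT&&\text{on }B_L,\\ P_sf&\le Ce^{-cL^2}T&&\text{on }B_L\setminus B_{L/2},\\ P_sf&\ge cT&&\text{on }B_1,\text{ if }s\ge r^2/2.\end{aligned}$$

In the second line, the powers of $r^2/s$ that arise from changing scale are absorbed by the factor $e^{-cL^2r^2/s}$.

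Put $g_s=P_sf-e^{-L}P_{s+L^2r^2}f$. For a large structural $L$, we have $g_s\le0$ on $B_L\setminus B_{L/2}$, and $g_s\ge cT$ on $B_1$ when $s\ge r^2/2$.

The function $g_s-u(t_0+s,\cdot)$ is a weak solution in $B_L$. Its positive part vanishes at $s=0$ and is supported in $\overline{B_{L/2}}$. Testing the equation with this positive part shows that it vanishes identically. Since $\Theta_{r^2}\ge c\,\varepsilon(r)$, it follows that

$$u\ge\frac{c\,\varepsilon(r)}{V(r)}\int_{B_2}u(t_0,\cdot)\qquad\text{a.e. on }(3r^2,4r^2)\times B_1.$$

Averaging over $t_0$ and applying (6) gives $\mathcal H\le C/\varepsilon(r)=C\Psi_2(r)/r^2$. ∎
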